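# Proof of equivalence of renormalized Green functions to all orders in the two formalisms of thermal field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the imaginary-time and the real-time formalism give the same renormalized $N$-point functions, for every $N$ and to every order, in the massive four-dimensional theory with interaction $\lambda\varphi^3/3!+g\varphi^4/4!$. All $2^N$ real-time components are obtained as tempered distributions, with zero-temperature counterterms and a bound on the regularization error. The main step is a renormalization estimate on complex time contours which grows only as a power of their slope. We also show that the real-time regulator cannot be chosen freely. If the Feynman $i\varepsilon$ is kept finite in all lines until the end, as is customary, equivalence fails already for the one-loop two-point function of $\lambda\varphi^3$ theory. An on-shell term survives, and we calculate it in closed form.

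PACS numbers: 11.10.Wx, 11.10.Gh

Key words: thermal Green functions, analytic continuation, renormalization to all orders, pinch singularities

## 1 Introduction

Thermal perturbation theory can be set up with Matsubara sums or with a $2\times2$ matrix of real-time propagators [1]. Zhou [2] verified explicitly that the two methods give the same one-loop two-point function in $\lambda\varphi^3$ theory. At higher orders, real-time graphs need a regulator $\varepsilon$ for their pinch singularities as well as an ultraviolet cutoff $\Lambda$. A proof of equivalence must remove both, and must show that their removal commutes with analytic continuation.

The algebraic relations between the formalisms are well known [3], and Ge et al. [4] have expressed all real-time components of a multipoint function through the Matsubara function, given its spectral representation. The vertical part of the time contour was analysed in [5]. Le Bellac and Mabilat [6] derived the matrix rules with a regulator that preserves the KMS condition and analyticity. These works do not estimate the ultraviolet limit.

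On the rigorous side, Kopper, Müller and Reisz [7] renormalized the imaginary-time theory to all orders with temperature-independent counterterms. Fredenhagen and Lindner [8] constructed perturbative KMS states by an algebraic method. The comparison in [9] recovers the Matsubara rules from that construction only formally. It also finds, as does [10], that with unregulated propagators the vertical part cannot in general be dropped. We know of no proof that the renormalized Matsubara functions possess real-time boundary values to which the matrix rules converge.

In this paper we give such a proof for the general renormalizable theory of one massive scalar field, which contains $\lambda\varphi^3$ theory as the case $g=0$. We use Polchinski's flow equation [11] in the form for the effective force employed by Duch [12], and compare $T>0$ with $T=0$ as in [7]. The new point is to run the flow on a complex contour. The terms that need renormalization turn out not to depend on the contour, and all other terms can be bounded in absolute value.

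We then examine the standard prescription, in which $\delta(p^2-m^2)$ is replaced by a Lorentzian whose width is sent to zero at the end ([1]; for a recent account see [13]). Its propagator has the same matrix form and the same limit as ours, yet it gives a different one-loop two-point function. We have not found this discrepancy in the literature.

Sect. 2 renormalizes the imaginary-time functions and continues them to real times. Sect. 3 treats the real-time graphs, and Sect. 4 proves equivalence. Sect. 5 deals with the Feynman prescription, and Sect. 6 contains our conclusions.

## 2 Green functions in the imaginary-time formalism

Let $m>0$ and $\beta=1/T$. The Euclidean Lagrangian is

$$
{\cal L}=\tfrac12(1+c_4)(\partial\varphi)^2+\tfrac12m^2\varphi^2+\sum_{n=0}^3\frac{c_n}{n+1}\varphi^{n+1}.\tag{1}
$$

The $c_n$ are formal power series in $\lambda,g$ without constant term, and are treated as vertices. They will be fixed below, independently of $T$. A *Green function* means the coefficient of $\lambda^ug^{u'}$ in a connected $N$-point function. Constants $K,q$ may change from line to line. They may depend on $m$, $\beta$, $N$, the order and auxiliary exponents, but not on regulators, contours or test functions.

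For $\Lambda\ge m$, $0\le\varepsilon\le T$, $\omega^2={\bf k}^2+m^2$ and $\omega_n=2\pi nT$, put

$$
\hat C^\Lambda(\xi)=\frac{\Lambda^{12}}{\xi(\xi+\Lambda^2)^6},\qquad r(k)=\hat C^\Lambda\big(\omega^2-(k+i\varepsilon)^2\big),\qquad C_\varepsilon(\tau,{\bf k})=T\sum_ne^{-i\omega_n\tau}r(i|\omega_n|).\tag{2}
$$

The imaginary-time formalism uses $\varepsilon=0$. The damping $\varepsilon>0$ will be needed in Sect. 3. By the residue theorem, for $0<b\le T$,

$$
C_\varepsilon=Tr(0)+\int_{{\mathbb R}+ib}\frac{dk}{2\pi i}\frac{r(k)e^{-k\tau}}{1-e^{-\beta k}}-\int_{{\mathbb R}-ib}\frac{dk}{2\pi i}\frac{r(-k)e^{-k\tau}}{1-e^{-\beta k}}.\tag{3}
$$

This continues $C_\varepsilon$ to the strip $0\le{\rm Re}\,\tau\le\beta$. Take $b=1/(\beta+|{\rm Im}\,\tau|)$. On both paths $|e^{-k\tau}/(1-e^{-\beta k})|\le e/\sin\beta b$. Each of the seven factors in the denominator of $r$ has modulus at least $b(\omega+|{\rm Re}\,k|)$, and an $\varepsilon$-derivative costs at most $14/b$. Hence

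$$
|\partial_\tau^j\partial_\varepsilon^lC_\varepsilon|\le K\Lambda^{12}(\beta+|{\rm Im}\,\tau|)^9\omega^{j-6},\qquad j\le5,\quad l\le1.\tag{4}
$$

By (2), $C_\varepsilon(\beta-\tau)=C_\varepsilon(\tau)$, and the derivatives in (4) agree at $\tau=0$ and $\tau=\beta$.

**Graphs on a contour.** A *contour* is a continuous piecewise linear map $\tau:{\mathbb R}\to{\mathbb C}$ with nondecreasing real part and $\tau(s+\beta)=\tau(s)+\beta$. To evaluate a graph on it, integrate each vertex over one period with measure $d\tau(s)$. The line between $s$ and $s'$ is $C_\varepsilon(\tau(s)-\tau(s'))$ for $0\le s-s'\le\beta$, extended periodically, and $\partial_0$ means $\partial/\partial\tau$. The contour $\tau(s)=s$ gives the Matsubara graph.

A line carries at most two derivatives, so it is $O(\omega^{-4})$ by (4). Taking the momenta outside a spanning tree as loop variables, we see that all integrals converge absolutely, uniformly in the external three-momenta.

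**Lemma 1.** *Contours passing through the external points in the same cyclic order give the same value to every graph.*

*Proof.* Parametrize the two contours so that the external points have the same parameters, and interpolate linearly between them by $\tau_\sigma$. The product $H$ of the lines is continuous when two vertices cross, and

$$
\partial_\sigma\Big[H\prod_i\tau_\sigma'(s_i)\Big]=\sum_i\frac{\partial}{\partial s_i}\Big[\partial_\sigma\tau_\sigma(s_i)\,H\prod_{j\ne i}\tau_\sigma'(s_j)\Big],\tag{5}
$$

where $i,j$ run over internal vertices. The right side integrates to zero by periodicity. ∎

**Renormalization on a contour.** Now set $\varepsilon=0$ and take $\tau(s)=s+ih(s)$ with slope $|h'|\le\kappa$, where $\kappa\ge1$. We write $A\lesssim B$ for $A\le K\kappa^qB$. Let $X={\mathbb R}^4$ have points $x=(s,{\bf x})$, complex coordinates $z(x)=(\tau(s),{\bf x})$ and measure $d^4z$. Let $J$ be a source on $X^N$ which is periodic in each $s_j$ and vanishes unless all $|{\bf x}_j|\le R$. Let $\|J\|$ be the supremum of its derivatives of order at most three in each point, which we assume continuous.

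**Proposition 1.** *The $c_n$ can be chosen independently of $T$ and of the contour so that every Green function satisfies, for $\Lambda'\ge\Lambda$,*

$$
|G_\Lambda(J)|\lesssim R^3\|J\|,\qquad|G_{\Lambda'}(J)-G_\Lambda(J)|\lesssim\Lambda^{-1/2}R^3\|J\|.\tag{6}
$$

*Proof.* In steps (a)–(d) we work at zero temperature, integrating vertices over all of $X$.

*(a) The flow.* Let $C^\mu$ be the vacuum propagator with Fourier transform $\hat C^\mu(k^2+m^2)$. Put $\dot C=\partial_\mu C^\mu$ and $\nu=(m^2+\mu^2)^{1/2}$. Then $C^0=0$, and $\dot C$ has transform $12\mu^{11}(k^2+\nu^2)^{-7}$. For ${\rm Re}\,\tau\ge0$ this gives

$$
\dot C(\tau,{\bf k})=\mu^{11}\Omega^{-13}Q(\Omega\tau)e^{-\Omega\tau},\qquad\Omega^2={\bf k}^2+\nu^2,
$$

with a fixed polynomial $Q$. Time differences along the contour obey $|\tau|\le2\kappa\,{\rm Re}\,\tau$, so $|(\Omega\tau)^je^{-\Omega\tau}|\lesssim e^{-\nu{\rm Re}\,\tau/2}$. Each ${\bf k}$-derivative therefore gains a factor $\Omega^{-1}$. Fourier transformation in ${\bf k}$ yields, for every $w$,

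$$
|\partial^\alpha\dot C(x,x')|\lesssim\nu^{1+|\alpha|}(1+\nu|x-x'|)^{-w},\qquad|\alpha|\le6.\tag{7}
$$

These derivatives are continuous at $s=s'$ because the Euclidean ones are.

Let $L^\mu(\varphi)$ be the effective interaction, that is, minus the sum of connected graphs with lines $C^\Lambda-C^\mu$ and external legs $\varphi$. Put $E_x^\mu=\delta L^\mu/\delta\varphi(x)$. Differentiating a line, which either lies in a loop or disconnects the graph, gives

$$
\partial_\mu E_x=-\frac12\iint\dot C(y,y')\frac{\delta^2E_x}{\delta\varphi(y)\delta\varphi(y')}+\iint\frac{\delta E_x}{\delta\varphi(y)}\dot C(y,y')E_{y'},\tag{8}
$$

with $E_x^\Lambda=\sum_{n\le3}c_n\varphi^n-c_4\partial^2\varphi$. At order $\lambda^ug^{u'}$, the part of degree $n$ in $\varphi$ is a symmetric linear functional $E_{n,x}[F]$ of functions $F$ on $X^n$. It vanishes for $n>u+2u'+1$. We assign it the dimension

$$
d=3-n-u.
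$$

Its *moments* are its values on the monomials $\prod_i(z(x_i)-z(x))^{\alpha_i}$. They do not depend on the contour or on $x$. To see this, subtract a constant so that $h$ vanishes at $x$, and apply (5) to $\tau_\sigma=s+i\sigma h$. By (7) there are no boundary terms at infinity.

We allow $c_n$, $n\le3$, only at orders with $d\ge0$, and $c_4$ only at $u=0$. We fix them by requiring that at $\mu=0$ the moments with $|\alpha|\le d$ equal those of $\lambda\varphi^2/2+g\varphi^3/6$. These are Euclidean vacuum conditions at zero momentum. By $O(4)$ invariance the first moments vanish, and the second moments, needed only for $n=1$ and $u=0$, form a multiple of the unit matrix. The conditions therefore determine the $c_n$ recursively, upwards in $u+u'$ and downwards in $n$. For $g=0$ they give $c_2=\lambda/2$ and $c_3=c_4=0$, which is the pure cubic theory.

*(b) Norms.* For $w\ge2$ define

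$$
|F|_{x,\nu,w}=\sup_{x_1,\dots,x_n}\ \max_{|\alpha_i|\le3}\frac{\nu^{-|\alpha|}|\partial^\alpha F(x_1,\dots,x_n)|}{\prod_i(1+\nu|x_i-x|)^w},\qquad\|E_n\|_{\nu,w}=\sup_{x,F}\frac{|E_{n,x}[F]|}{|F|_{x,\nu,w}}.
$$

The second norm increases with $\nu$ and with $w$. We need three estimates.

First, (7) gives $|F\otimes\dot C|_{x,\nu,w}\lesssim\nu|F|_{x,\nu,w}$. The loop term of (8) thus has norm $\lesssim\nu\|E_{n+2}\|_{\nu,w}$.

Second, the tree term is a finite sum of expressions $E_{n_1,x}[H]$ with $n_1+n_2=n+1$, where

$$
H(x_1,\dots,x_{n_1-1},y)=\int d^4z(y')\,\dot C(y,y')\,E_{n_2,y'}[F(x_1,\dots,x_{n_1-1},\cdot)].
$$

Use (7) together with

$$
1+\nu|x_i-x|\le(1+\nu|x_i-y'|)(1+\nu|y'-y|)(1+\nu|y-x|).
$$

This bounds the norm of each such term by $\lesssim\nu^{-3}\|E_{n_1}\|_{\nu,w'}\|E_{n_2}\|_{\nu,w}$, with $w'=w\max(1,n_2)$.

Third, let $0\le d\le2$, and let $PF$ be the Taylor polynomial of $F$ of degree $d$ in the coordinates $z$ about $(x,\dots,x)$. For $\nu'\ge\nu$,

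$$
|F-PF|_{x,\nu',w+3}\lesssim(\nu/\nu')^{d+1}|F|_{x,\nu,w}.\tag{9}
$$

For derivatives with $|\alpha|>d$ this is immediate. For $|\alpha|\le d$, integrate $d+1-|\alpha|$ times along the segment from $(x,\dots,x)$ to $(x_1,\dots,x_n)$, on which $|dz|\le2\kappa|dx|$. One obtains

$$
|\partial^\alpha(F-PF)|\lesssim\Big(\sum_i|x_i-x|\Big)^{d+1-|\alpha|}\nu^{d+1}\prod_i(1+\nu|x_i-x|)^w\,|F|_{x,\nu,w},
$$

which implies (9).

*(c) Uniform bounds.* We claim that, for all $w$ and $0<\delta<1/2$,

$$
\|E_n^\mu\|_{\nu,w}\lesssim\nu^{d+\delta},\qquad0\le\mu\le\Lambda.\tag{10}
$$

We use induction upwards in $u+u'$ and downwards in $n$. The functional in the loop term has dimension $d-2$. Those in the tree term are of lower order, and their dimensions add up to $d+2$. Step (b) and the hypothesis, used with $\delta/2$, give

$$
\|\partial_\mu E_n^\mu\|_{\nu,w}\lesssim\nu^{d-1+\delta}.\tag{11}
$$

If $d<0$, then $E_n^\Lambda=0$, and integrating (11) down from $\Lambda$ proves (10).

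If $d\ge0$, integrate the moments with $|\alpha|\le d$ up from $\mu=0$. There they have their prescribed values, *whatever the contour*. So they are $\lesssim\nu^{d-|\alpha|+\delta}$. This settles $n=0$. For $n\ge1$ we have $d\le2$, and it gives $|E^\mu_{n,x}[PF]|\lesssim\nu^{d+\delta}|F|_{x,\nu,w}$. The bare functional $E_{n,x}^\Lambda$ annihilates $F-PF$. Hence (9) and (11) give

$$
|E_{n,x}^\mu[F-PF]|\lesssim\int_\mu^\Lambda d\mu'\,\nu'^{\,d-1+\delta}(\nu/\nu')^{d+1}|F|_{x,\nu,w}\lesssim\nu^{d+\delta}|F|_{x,\nu,w}.
$$

This proves (10).

*(d) Convergence.* Let $\tilde E^\mu$, $\mu\le\Lambda$, be the difference of the solutions with cutoffs $\Lambda'$ and $\Lambda$. We claim that

$$
\|\tilde E_n^\mu\|_{\nu,w}\lesssim(\nu/\Lambda)^{1/2}\nu^{d+\delta}.\tag{12}
$$

Since $\dot C$ does not depend on the cutoff, every term of $\partial_\mu\tilde E$ contains one factor $\tilde E$. By induction, (11) holds for $\tilde E$ with an extra factor $(\nu/\Lambda)^{1/2}$. The moments with $|\alpha|\le d$ now vanish at $\mu=0$. The downward integrals still converge because $\delta+1/2<1$.

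It remains to bound the boundary values at $\mu=\Lambda$. By (10) they contribute $\lesssim\Lambda^{d+\delta}$ when $d\le-1$. By (9) and (10) they contribute $\lesssim\Lambda^{d+\delta}(\nu/\Lambda)^{d+1}$ to the Taylor remainder when $d\ge0$. Both are within (12), which closes the induction.

*(e) Finite temperature.* The thermal kernel $\dot C_T$ is the sum of the translates of $\dot C$ by $j\beta$ in $s$, $j\in{\mathbb Z}$. This follows from Poisson summation for real $\tau$, and from analyticity on the contour. Let $E^T$ solve (8) with the same boundary value and with $\dot C_T$ in the loop term. On periodic fields, the integral over $X$ in the tree term also reproduces $\dot C_T$. Since the flow has a unique recursive solution, $E^T$ restricted to periodic fields is the thermal effective force.

For $j\ne0$ we have $(1+\nu|y-y'|)(1+\nu|y-y'-j\beta|)\ge\nu\beta$. Hence (7) gives, for every $w$,

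$$
|F\otimes(\dot C_T-\dot C)|_{x,\nu,w}\lesssim\nu^{1-w}|F|_{x,\nu,w}.
$$

The difference $U=E^T-E$ vanishes at $\mu=\Lambda$, and every term of its flow equation contains $U$ or $\dot C_T-\dot C$. The same induction, now always integrated downwards, gives $\|U_n^\mu\|_{\nu,w}\lesssim\nu^{-j}$ for every $j$.

For the difference $\tilde U$ between two cutoffs, every term of the flow contains either $\tilde U$, or $\tilde E$ together with one of these rapidly decreasing factors. Its boundary value is $\lesssim\Lambda^{-j-1}$. Thus $\|\tilde U_n^\mu\|_{\nu,w}\lesssim\Lambda^{-1/2}\nu^{-j}$, and (10) and (12) hold for $E^T$.

*(f) External lines.* At nonzero order,

$$
G_\Lambda(J)=-(N-1)!\int_{\rm period}d^4z(x)\,E^{T,\,\mu=0}_{N-1,x}[\Psi(x,\cdot)],\qquad\Psi=(C^\Lambda)^{\otimes N}*J.
$$

By (7), $\dot C$ is dominated by a function of $x-x'$ whose integral is $\lesssim\nu^{-3}$. The corresponding integrals for $C^\Lambda$ and $C^{\Lambda'}-C^\Lambda$ are $\lesssim1$ and $\lesssim\Lambda^{-2}$. Derivatives of $\Psi$ can be moved onto $J$ by partial integration. Now (10) and (12) give (6). The same kernel bounds cover the free propagator. ∎

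**Continuation to real times.** Fix indices $a_1,\dots,a_N\in\{1,2\}$ and a smooth function $f$ of the points $(t_j,{\bf x}_j)$, supported in $|t_j|,|{\bf x}_j|<R$, where $R\ge\beta$. For $0\le{\rm Re}\,\zeta_{1,2}<\beta/8R$, consider the contour with successive corners

$$
-\zeta_1R,\quad\zeta_1R,\quad\beta/2-\zeta_2R,\quad\beta/2+\zeta_2R,\quad\beta-\zeta_1R.\tag{13}
$$

Put $\tau_j=\zeta_1t_j$ if $a_j=1$ and $\tau_j=\beta/2-\zeta_2t_j$ if $a_j=2$. With the Green function evaluated on this contour, define

$$
\Gamma_{\varepsilon,\Lambda}(\zeta;f)=\int\prod_jdt_j\,d^3x_j\ f\ G_{\varepsilon,\Lambda}(\tau_1,{\bf x}_1;\dots;\tau_N,{\bf x}_N).\tag{14}
$$

By (4), this is holomorphic for ${\rm Re}\,\zeta_a>0$ and continuous up to ${\rm Re}\,\zeta_a=0$. Proposition 1, with $J=f/\prod_j\zeta_{a_j}$, shows that $\Gamma_{0,\Lambda}$ converges locally uniformly for ${\rm Re}\,\zeta_a>0$. The limit $\Gamma(\zeta;f)$ is holomorphic, and for real $\zeta$ it is the smeared renormalized Matsubara function. It is therefore the unique analytic continuation of that function, and does not depend on the choice of $R$.

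Real times correspond to $\zeta=(i,-i)$. We reach this point by the usual argument for boundary values of polynomially bounded analytic functions [14]. A change of variables gives, for real $\zeta$,

$$
\zeta_a\frac{\partial}{\partial\zeta_a}\Gamma(\zeta;f)=-\Gamma\Big(\zeta;\sum_{j:\,a_j=a}\partial_{t_j}(t_jf)\Big).\tag{15}
$$

By analyticity this holds for complex $\zeta$ too. Put $\phi(\theta)=\Gamma(\theta+i,\theta-i;f)$ for $0<\theta\le\theta_0=\beta/16R$. The contour then has slope $1/\theta$, so (6) and (15) imply

$$
|\phi^{(j)}(\theta)|\le K_j\theta^{-q}R^{3+j}\|f\|_{C^{3N+j}},
$$

with $q$ an integer independent of $j$. In Taylor's formula

$$
\phi(\theta)=\sum_{j\le q}\frac{(\theta-\theta_0)^j}{j!}\phi^{(j)}(\theta_0)+\int_{\theta_0}^\theta\frac{(\theta-\theta')^q}{q!}\phi^{(q+1)}(\theta')\,d\theta',
$$

the integrand is bounded because $|\theta-\theta'|\le\theta'$. Hence the limit

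$$
G^{I\,a_1\dots a_N}(f)=\lim_{\theta\to0_+}\Gamma(\theta+i,\theta-i;f)\tag{16}
$$

exists and is bounded by $KR^q\|f\|_{C^q}$. By a partition of unity it is a tempered distribution. The same argument applied to $\Gamma_{0,\Lambda}-\Gamma$, with the second bound of (6), gives

$$
|\Gamma_{0,\Lambda}(i,-i;f)-G^I(f)|\le K\Lambda^{-1/2}R^q\|f\|_{C^q}.\tag{17}
$$

Eq. (16) defines the physical Green functions of the imaginary-time formalism, including their behaviour at coinciding points.

## 3 Green functions in the real-time formalism

We first record the familiar structure of a thermal two-point function in the form we need. Let $A(\tau)$ be analytic for $0<{\rm Re}\,\tau<\beta$, and continuous and polynomially bounded on the closed strip. Suppose that it is real for real $\tau$ and that $A(\beta-\tau)=A(\tau)$. Put

$$
A^{11}(t)=A(i|t|),\qquad A^{22}(t)=A(-i|t|),\qquad A^{12}(t)=A^{21}(t)=A(\beta/2+it),
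$$

and $A_r(t)=i\theta(t)[A(it)-A(-it)]$. Let

$$
M=\begin{pmatrix}\cosh\Theta&\sinh\Theta\\ \sinh\Theta&\cosh\Theta\end{pmatrix},\qquad\sinh^2\Theta=n(p^0)=\frac1{e^{\beta|p^0|}-1}.
$$

**Lemma 2.** *The Fourier transforms in $t$ satisfy*

$$
A_r=i\Big[A^{11}-\frac{A^{11}+A^{22}}{1+e^{\beta p^0}}\Big],\qquad A_r(i\omega_n)=\int_0^\beta d\tau\,e^{i\omega_n\tau}A(\tau)\quad(n\ge1),\tag{18}
$$

*and, for $p^0\ne0$,*

$$
(A^{ab})=M\begin{pmatrix}A_F&0\\0&A_F^*\end{pmatrix}M,\qquad A_F=-iA_r(|p^0|+i0).\tag{19}
$$

*Proof.* If $W$ is the transform of $A(it)$, that of $A(s+it)$ is $e^{-sp^0}W$. Since $A(-it)=A(\beta+it)$, we have

$$
A^{11}=-iA_r+e^{-\beta p^0}W,\qquad A^{11}+A^{22}=(1+e^{-\beta p^0})W,\qquad A^{12}=e^{-\beta p^0/2}W.
$$

These give the first relation in (18). The second follows by deforming $[0,\beta]$ into the two upward half-lines. Finally, $A_r(t)$ is real, so $2\,{\rm Im}A_r(p^0)=(1-e^{-\beta p^0})W$. This gives (19) for $p^0>0$, and all $A^{ab}$ are even in $p^0$. ∎

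By Carlson's theorem, a function that is analytic and polynomially bounded for ${\rm Im}\,p^0\ge T$ is determined by its values at $i\omega_n$, $n\ge1$. For $A=C_\varepsilon$ we therefore have $A_r=r$, and the matrix propagator is

$$
D=M\begin{pmatrix}\Delta&0\\0&\Delta^*\end{pmatrix}M,\qquad\Delta=-ir(|p^0|)\ \xrightarrow[\Lambda\to\infty]{}\ \frac{i}{(|p^0|+i\varepsilon)^2-\omega^2}.\tag{20}
$$

For $\varepsilon>0$, define $G^{R\,a_1\dots a_N}_{\varepsilon,\Lambda}$ by the ordinary real-time rules. The lines are $D^{ab}$. Each vertex of (1) is summed over $a=1,2$ with the factor $-i(-1)^{a+1}$ and integrated over all real times, with $\partial_0=-i\partial_t$. There is no vertical part.

This regulator is of the type used in [6], and the following decoupling argument is in substance due to that work. In (3), move both paths to ${\rm Im}\,k=-\frac\varepsilon2\,{\rm sgn}({\rm Im}\,\tau)$. The only pole crossed is at $k=0$, and its residue cancels $Tr(0)$. Estimating as in (4), we get

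$$
|\partial_\tau^jC_\varepsilon(\tau,{\bf k})|\le K_{\varepsilon,\Lambda}\,\omega^{j-6}e^{-\varepsilon|{\rm Im}\,\tau|/2},\qquad j\le2.\tag{21}
$$

Every connected real-time graph therefore converges absolutely as an integral over times and three-momenta.

Now take the contour (13) with $\zeta=(i,-i)$ and enlarge $R$ to $R'$. By Lemma 1 the graphs do not change. If a vertex lies on one of the two segments joining the real-time branches, a chain of lines connects it to an external point. By (21), its contribution is at most a polynomial in $R'$ times $e^{-\varepsilon(R'-R)/2}$. The remaining contributions tend to the real-time graphs as $R'\to\infty$. Thus

$$
G^R_{\varepsilon,\Lambda}(f)=\Gamma_{\varepsilon,\Lambda}(i,-i;f).\tag{22}
$$

## 4 Equivalence of Green functions in the two formalisms

The right side of (22) is an integral over a contour of finite length $4R+\beta$, on which the limit $\varepsilon\to0$ is regular. This allows us to compare (22) with (16).

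**Theorem 1.** *Let $m>0$ and $0<T<\infty$. For every $N\ge1$, every choice of $a_1,\dots,a_N$ and every order in $\lambda,g$, there are constants $K,q$ and a Schwartz seminorm $\|\cdot\|_{\cal S}$ such that*

$$
\big|G^{R\,a_1\dots a_N}_{\varepsilon,\Lambda}(f)-G^{I\,a_1\dots a_N}(f)\big|\le K\big(\varepsilon\Lambda^q+\Lambda^{-1/2}\big)\|f\|_{\cal S}\tag{23}
$$

*for all $0<\varepsilon\le T$, $\Lambda\ge m$ and $f\in{\cal S}({\mathbb R}^{4N})$. Both formalisms use the same zero-temperature counterterms.*

In particular, $G^R\to G^I$ at all orders if $\varepsilon\to0$ is followed by $\Lambda\to\infty$, or if the limits are taken together with $\varepsilon=Te^{-\Lambda/m}$.

*Proof.* Let $f$ first be supported as in (14). Differentiate a graph of $\Gamma_{\varepsilon,\Lambda}(i,-i;f)$ with respect to $\varepsilon$. By (4), every line, differentiated or not, is bounded by $K\Lambda^{12}R^9\omega^{-4}$. By (10) at $\mu=\Lambda$, the counterterms are polynomially bounded in $\Lambda$. Each time integration costs at most $4R+\beta$. The integrals over external three-momenta converge because $f$ is smooth. Hence

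$$
|\Gamma_{\varepsilon,\Lambda}(i,-i;f)-\Gamma_{0,\Lambda}(i,-i;f)|\le K\varepsilon\Lambda^qR^q\|f\|_{C^q}.
$$

Combine this with (17) and (22). A partition of unity into unit cubes then gives (23) for all Schwartz functions. ∎

For $N=2$ we can return to the energy representation used in [2].

**Corollary.** *At every order, the renormalized Matsubara two-point function, smeared in ${\bf p}$, has a unique interpolation ${\cal G}(p^0,{\bf p})$ from the points $p^0=i\omega_n$, $n\ge1$, which is analytic in the upper half-plane and polynomially bounded for ${\rm Im}\,p^0\ge T$. For real $p^0\ne0$, the limit of the real-time matrix is*

$$
G^R(p)=M\begin{pmatrix}G_F&0\\0&G_F^*\end{pmatrix}M,\qquad G_F(p)=-i\,{\cal G}(|p^0|+i0,{\bf p}).\tag{24}
$$

*Proof.* At $\varepsilon=0$ and finite $\Lambda$, evaluate the two-point function on the contour $0\to\tau\to\beta$. By (4) it satisfies the hypotheses of Lemma 2. By Lemma 1 and (17), its components $A^{ab}$ converge to $G^{I\,ab}$ as tempered distributions. The first relation in (18) then shows that $A_r$ converges too. The limit is supported in $t\ge0$, so its Fourier–Laplace transform ${\cal G}$ has the stated analyticity and growth. The second relation in (18) and Eq. (19) pass to the limit. Uniqueness follows from Carlson's theorem. ∎

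## 5 Two-point function with the Feynman prescription

The customary regulator has the matrix form (20), but with

$$
\Delta(k)=\frac i{k^2-m^2+i\varepsilon}=L_k+iP_k,\qquad L_k=\frac{\varepsilon}{(k^2-m^2)^2+\varepsilon^2}.\tag{25}
$$

Here $k^2$ is the Minkowski square, and $\varepsilon$ now has dimension two. At finite $\varepsilon$, $n(k^0)L_k$ is not integrable at $k^0=0$. To give the prescription a meaning we evaluate $n$ at $\max(|k^0|,\varepsilon/m)$. Any positive power of $\varepsilon$ would serve equally well.

Consider the one-loop graph of [2], with its symmetry factor included:

$$
G=D\,i\Pi\,D,\qquad i\Pi^{ab}(p)=-\frac{\lambda^2}2(-1)^{a+b}\int_lD^{ab}(l)D^{ab}(l'),\qquad l'=p-l.\tag{26}
$$

We write $\int_l=\int d^4l\,(2\pi)^{-4}\chi({\bf l})\chi({\bf l}')$, where $\chi$ is a smooth radial cutoff of compact support, equal to 1 on a large ball. Let $G^I$ be the continued Matsubara graph with the same cutoff. A real mass counterterm drops out of the limit of $G-G^I$. We work near the mass shell, in the region ${\cal O}=\{0<p^2<4m^2,\ {\bf p}\ne0\}$.

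**Theorem 2.** *If (25) is used in all lines of (26), then as distributions on ${\cal O}$,*

$$
\lim_{\chi\to1}\lim_{\varepsilon\to0}\big(G^{11}-G^{I\,11}\big)=2\pi\,\delta n\,\delta(p^2-m^2),\qquad\delta n=-\frac{\lambda^2}{8\pi^2m^2}\,n(1+n)\,\Phi(v),\tag{27}
$$

*where $n=n(\omega_p)$, $v=|{\bf p}|/\omega_p$ and*

$$
\Phi(v)=\frac1{\sqrt3}\Big(\frac\pi3-\arctan\sqrt3v\Big)-{\rm artanh}\,v+\frac1{2v}\ln\frac{1+3v^2}{1-v^2}>0.\tag{28}
$$

*Proof.* Let $p$ vary in a compact subset of ${\cal O}$, with $p^0>0$ by symmetry. Then $l$ and $l'$ cannot both be on shell. Split the integral smoothly into a piece with $l$ near its shell, the corresponding piece for $l'$, and a remainder on which both are off shell.

*Diagonal entries.* On the first piece, $P_{l'}$ converges with all derivatives, while $L_{l'}$ and its derivatives are $O(\varepsilon)$. The Bose factor of $l'$ has $l^0$-integral $O(|\ln\varepsilon|)$, and $\int d^3l\,\chi|D(l)|=O(|\ln\varepsilon|)$ uniformly in $l^0$. The term containing $L_{l'}$ is therefore $O(\varepsilon\ln^2\varepsilon)$, together with its ${\bf p}$-derivatives. The other term is the convergent distribution $D(l)$ applied to a convergent test function. The second piece is the same with $l\leftrightarrow l'$. On the remainder, the terms containing $L$ are $O(\varepsilon|\ln\varepsilon|)$ and the rest converges smoothly.

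Thus $\Pi$ converges uniformly, with all ${\bf p}$-derivatives, to the matrix calculated in [2]. In ${\cal O}$ that matrix is ${\rm diag}(\Pi^I,-\Pi^I)$, where $\Pi^I$ is the continued Matsubara self-energy and is real (Eqs. (21) and (40) of [2], which hold at each loop three-momentum). Since $\Delta^2$ is a second ${\bf p}^2$-derivative of $\ln(p^2-m^2+i\varepsilon)$, the diagonal entries of $M^{-1}GM^{-1}$ converge to those of $M^{-1}G^IM^{-1}$.

*Off-diagonal entries.* These vanish for $G^I$. For $G$ they equal $|\Delta(p)|^2Z$, where

$$
Z=(M\,i\Pi\,M)^{12}=\lambda^2\sqrt{n(1+n)}\int_l\big(P_lP_{l'}+S\,L_lL_{l'}\big),\tag{29}
$$

$$
S=\cosh(\beta p^0/2)\sinh2\Theta_l\sinh2\Theta_{l'}-\cosh2\Theta_l\cosh2\Theta_{l'}.
$$

The addition formula for $\cosh$ gives $S={\rm sgn}(l^0l'^0)$, except in the two strips of width $O(\varepsilon)$ where $n$ was modified. There $S$ remains bounded. Since $\varepsilon|\Delta|^2\to\pi\delta(p^2-m^2)$, we need the uniform limit of $Z/\varepsilon$. Write the integrand as

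$$
-{\rm Re}[\Delta(l)\Delta(l')]+(1+S)L_lL_{l'}.
$$

For the first term, the residue theorem gives

$$
\int\frac{dl^0}{2\pi}\Delta(l)\Delta(l')=-iB(m^2-i\varepsilon),\qquad B(m^2)=\frac{\omega_l+\omega_{l'}}{2\omega_l\omega_{l'}[(\omega_l+\omega_{l'})^2-(p^0)^2]}.
$$

Below threshold $B$ is real and analytic, so this term contributes $\varepsilon\,\partial B/\partial m^2+O(\varepsilon^2)$. The derivative is integrable without the cutoff. On shell,

$$
\int\frac{d^3l}{(2\pi)^3}\frac{\partial B}{\partial m^2}=-\frac1{16\pi^2m^2}\int_0^1\frac{dx}{1-x(1-x)}=-\frac1{8\pi^2m^2}\,\frac\pi{3\sqrt3}.\tag{30}
$$

For the second term, $1+S$ tends boundedly to $2\theta(l^0)\theta(l'^0)$. On the first piece, $L_{l'}/\varepsilon\to(l'^2-m^2)^{-2}$ uniformly. Integrate over ${\bf l}$ first. The result is bounded, and converges uniformly in $p$ for each $l^0$, with $L_l\to\pi\delta(l^2-m^2)$. Dominated convergence in $l^0$ then applies. The second piece contributes equally, and the remainder contributes $O(\varepsilon)$ to $Z/\varepsilon$. On shell the limit is

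$$
\int_{\omega_l<\omega_p}\frac{d^3l}{(2\pi)^3\omega_l}\frac1{(2p\cdot l-m^2)^2}=\frac2{\pi^2m^2}\int_0^v\frac{y^2(1-y/v)\,dy}{(1+3y^2)^2(1-y^2)}.\tag{31}
$$

To obtain the right side, go to the rest frame of $p$ and put $y=\tanh(\rho/2)$, where $\rho$ is the rapidity of $l$. The condition $\omega_l<\omega_p$ then selects the solid angle $2\pi(1-y/v)$.

The sum of (30) and (31) is $-\Phi(v)/8\pi^2m^2$, where

$$
\Phi(v)=\frac\pi{3\sqrt3}-\int_0^v\Big(1-\frac yv\Big)\Big[\frac1{1-y^2}+\frac3{1+3y^2}-\frac4{(1+3y^2)^2}\Big]dy.
$$

Integration gives (28). By (31), $\Phi$ is strictly decreasing, and by (28) it tends to zero as $v\to1$. Hence it is positive. Finally, the off-diagonal entries enter $G^{11}$ with the factor $2\sqrt{n(1+n)}$, which gives (27). ∎

The extra term acts as a spurious shift $n\to n+\delta n$ of the Bose distribution. The retarded function belonging to (25) contains $\varepsilon\,{\rm sgn}\,k^0$ and is not analytic, so the diagonalization of $\Pi$ fails at order $\varepsilon$. The pinch factor $|\Delta|^2\sim1/\varepsilon$ makes this failure finite. With the regulator (20), Lemma 2 shows that the off-diagonal entries vanish exactly.

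An imaginary mass counterterm of order $\varepsilon$ would only shift $\Phi$ by a constant, so it cannot remove (27). If the loop lines carry $c\varepsilon$ in place of $\varepsilon$, the proof gives $c$ times (27). The calculation in [2] takes the limit inside the loop first, which corresponds to $c\to0$, and is therefore unaffected.

## 6 Conclusions

We have extended the one-loop equivalence of two-point functions in $\lambda\varphi^3$ theory to all orders and all components of all $N$-point functions of the renormalized $\lambda\varphi^3+g\varphi^4$ theory, with the error bound (23). The proof rests on the contour independence of the moments that require renormalization. Because of it, the ultraviolet bounds grow only as a power of the slope, and the continuation reaches real times.

We have also shown that the thermal matrix form of the regulated propagator does not by itself ensure equivalence. The causal regulator (20) works at every order, whereas the uniform Feynman prescription fails at one loop by the term (27).

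These results hold order by order, in the sense of distributions, and for $m>0$. Massless fields, gauge theories and the summation of the series are not treated here.
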